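# Local N=2 superalgebras and coset construction for all multicomponent extensions of the N=2 KdV hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The N=2 KdV hierarchies of any order, extended by n bosonic and m fermionic chiral-antichiral pairs, are shown to be cosets of an explicit local N=2 superalgebra. At the lowest order this proves a conjecture of Bonora and Krivonos. The construction uses the least possible number of auxiliary currents, and abelian currents suffice only for a single pair. The three further extensions of N=2 KdV proposed by these authors are proved to be integrable, the unidentified one being a modified N=2 Boussinesq hierarchy. We also find a hierarchy that couples all five superfields of their local superalgebra.

## 1 Introduction

Many N=2 supersymmetric integrable hierarchies are built from the operator

$$\mathcal L=\partial^{s-1}+u_1\partial^{s-2}+\dots+u_{s-1}+\sum_{i=1}^{n+m}\phi_i\,\partial^{-1}\bar\phi^{\,i},\tag{1.1}$$

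where $n$ of the chiral-antichiral pairs $\phi_i,\bar\phi^{\,i}$ are bosonic and $m$ are fermionic [2]. For $s=2$ one obtains the extensions of the $a=4$ and $a=-2$ KdV hierarchies [2, 3, 4]. The flows are local, but in general their second Hamiltonian structure is not. Bonora and Sorin wrote this structure down for $s=2$ and all $(n|m)$, leaving its Jacobi identities unproved [5].

For $s=2$ and one fermionic pair, Bonora and Krivonos [1] traced the non-locality to a quotient of a local superalgebra by $\widehat{U(1)}$ currents. They point out that this superalgebra occurs implicitly in [6]. Their letter leaves three problems open:

1. to prove their conjecture that a local N=2 superalgebra exists for every $(n|m)$;
2. to prove integrability of three new systems, for each of which they found four Hamiltonians;
3. to find a hierarchy that involves the whole of their superalgebra.

Coset descriptions were afterwards given for the matrix GNLS hierarchies, which correspond to $s=1$ [7]. Drinfeld–Sokolov formulations in N=1 superspace, including extensions of N=2 KdV, appear in [8]. Without supersymmetry, vector constrained KP hierarchies are known to be Dirac reductions of classical W-algebras [9]. From that setting we borrow the idea of making $\partial^{-1}$ covariant. There is also a general theory of local N=1 W-algebras [10]. Our concern is with the explicit N=2 algebra, its relation to (1.1) and its minimality.

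In this letter we solve the three problems. In section 2 we construct the local superalgebra for all $s\ge2$ and all $(n|m)$. In section 3 we carry out the Dirac reduction and prove that no smaller set of currents can do the same job. Section 4 treats the second and third problems.

## 2 Multicomponent extensions in the coset approach

### 2.1 Preliminaries: the N=2 KP bracket

We work over $\mathbb C$, with

$$D^2=\bar D^2=0,\qquad \{D,\bar D\}=\partial,\qquad \mathbb D=D+\bar D,\qquad Q=D-\bar D .$$

The $\bar D$ of [1, 5] is minus ours. Most calculations are done in the N=1 superspace with derivative $\mathbb D$, where $Q$ generates the second supersymmetry. There a general N=2 superfield $f$ gives two superfields $f,Df$, and a chiral or antichiral one gives a single superfield. The N=2 integral $\int dZ$ and the N=1 integral $\int$ are related by

$$\int dZ\,f=\int Df=-\int\bar Df .$$

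"Local" means polynomial in the fields and their derivatives. We allow odd constants, so all functionals may be taken even. A bracket is specified by the flow $\delta=\{\,\cdot\,,F\}$ of each functional $F$. In operator formulae, $(Df)$ means that $D$ acts on $f$ alone.

For an N=1 pseudodifferential operator $Z$, let $Z_+$ be its differential part, $Z_-=Z-Z_+$, and $Z_{>0}$ its part of positive order. Let $\operatorname{sres}Z$ be the left coefficient of $\mathbb D^{-1}$. Then $\operatorname{Tr}Z=\int\operatorname{sres}Z$ is a supertrace. For matrix operators it includes the matrix supertrace $\operatorname{str}$.

Let $\mathcal L=\partial^{s-1}+\sum_{i\ge1}u_i\partial^{s-1-i}$ have general bosonic coefficients. On antichiral superfields $D\mathcal L$ acts as the odd N=1 operator

$$\Lambda=\mathcal L\,\mathbb D+(D\mathcal L)=\mathbb D^{\nu}+O(\mathbb D^{\nu-2}),\qquad \nu=2s-1 .\tag{2.1}$$

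We call operators of this form *reduced*. On chiral superfields $L=D\mathcal L\bar D$ acts as $\Lambda\mathbb D$. One has $\operatorname{Tr}L=\int dZ\operatorname{Res}L$, where $\operatorname{Res}L=\operatorname{res}\mathcal L$ is the coefficient of $\partial^{-1}$.

Delduc and Gallot [2] showed that a local Poisson bracket is defined by assigning to $\operatorname{Tr}(LY)$ the flow

$$\delta L=(LY)_{>0}L-L(YL)_{>0}+\Phi_YL+L\bar\Phi_Y .\tag{2.2}$$

Here $\Phi_Y,\bar\Phi_Y$ are the chiral and antichiral parts of $\operatorname{Res}[L,Y]$. Each of the following three families of local functionals is in involution for this bracket. We state the Lax equations up to normalization of the times.

- The functionals $\operatorname{Tr}L^{k/s}$ generate $\partial_{t_k}L=[(L^{k/s})_{>0},L]$ [2].
- For $s>1$, the functionals $\operatorname{Tr}\tilde L^{k/(s-1)}$ generate the analogous equations for $\tilde L=(-1)^{s-1}D\bar D\partial^{-1}\mathcal L^t\partial^{-1}D\bar D$ [2].
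- Put $\mathcal N=\{D,\mathcal L\bar D\mathcal L^{-1}\}=\partial+O(\partial^{-1})$. The functionals $I_k$ defined by the next formula generate $\partial_{t_k}\mathcal N=[(\mathcal N^k)_+,\mathcal N]$ [11, 12].

$$\delta I_k=\int dZ\operatorname{res}\big(\delta\mathcal L\,\mathcal L^{-1}\mathcal N^{k-1}\big).\tag{2.3}$$

For (1.1) with $s=2$, the operator $L$ gives the $a=-2$ extension. Up to rescalings, $\tilde L$ is the $a=4$ operator (2.11) of [1], to which the conjecture refers.

We need (2.2) in terms of $\Lambda$. With $X=\mathbb DY$, the flow of $\operatorname{Tr}(\Lambda X)$ is

$$\delta\Lambda=\big((\Lambda X)_++c\big)\Lambda-\Lambda\big((X\Lambda)_++c\big),\qquad (\mathbb Dc)=-\operatorname{sres}(\Lambda X+X\Lambda).\tag{2.4}$$

Indeed, $L(YL)_{>0}=\Lambda\mathbb D(\mathbb D^{-1}X\Lambda)_+\mathbb D$, and $\mathbb D(\mathbb D^{-1}Z)_+$ differs from $Z_+$ by a function. So (2.2) has the form (2.4) with two local functions in place of $c$. Vanishing of the $\mathbb D^\nu$ term of $\delta\Lambda$ makes them equal. Vanishing of the $\mathbb D^{\nu-1}$ term gives the equation for $c$, which has exactly one local solution linear in $X$.

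For example, take $s=2$ and $u=u_1$. The functional $\int dZ\,xu$ has $X=\mathbb D^{-1}x-\partial^{-1}(Dx)$. The left and right multipliers in (2.4) are

$$K=x\partial+(Dx)\mathbb D+2(D\bar Dx),\qquad \bar K=x\partial+(\bar Dx)\mathbb D-(\bar DDx),\tag{2.5}$$

and they give the N=2 superconformal algebra in the form found in [12]:

$$\delta u=(ux)'-(Du)(\bar Dx)-(\bar Du)(Dx)-[D,\bar D]x' .\tag{2.6}$$

### 2.2 The local superalgebra

Let $s\ge2$ and $n+m\ge1$. We collect the pairs into an even row $\phi$ and an even column $\bar\phi$ of the superspace $\mathbb C^{n|m}$, and use the sign rule in all products. Define

$$\mathfrak a=\begin{cases}gl(n|m),&n\ne m+1,\\ sl(n|m),&n=m+1,\end{cases}\qquad \kappa(x,y)=\operatorname{str}(xy)+\frac{\operatorname{str}x\,\operatorname{str}y}{1-n+m},$$

omitting the last term for $n=m+1$. The map

$$\mu(Z)=Z-(\operatorname{str}Z)\,\mathbf 1$$

from $gl(n|m)$ to $\mathfrak a$ commutes with the adjoint action. It satisfies $\kappa(\mu(Z),y)=\operatorname{str}(Zy)$, so $\kappa$ is non-degenerate on $\mathfrak a$.

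If $\dim\mathfrak a$ is even, put $\mathfrak g=\mathfrak a$. Otherwise obtain $\mathfrak g$ by adjoining one even central generator of unit norm, orthogonal to $\mathfrak a$ and acting as zero on $\mathbb C^{n|m}$.

The diagonal subalgebra of $\mathfrak g$, including this generator, is non-degenerate and even-dimensional. It therefore splits into two isotropic halves. Adding the strictly upper and strictly lower triangular matrices to these halves gives a decomposition $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ into isotropic subalgebras, with projectors $\pi_\pm$.

As usual for N=2 affine algebras [13, 6], we introduce odd currents $H\in\mathfrak g_+$ and $\bar H\in\mathfrak g_-$. The constraints are

$$DH=-H^2,\qquad \bar D\bar H=-\bar H^2,\qquad D\phi=\phi H,\qquad \bar D\bar\phi=-\bar H\bar\phi .\tag{2.7}$$

They say that $\mathcal D=D+H$ and $\bar{\mathcal D}=\bar D+\bar H$ square to zero, and that $\phi,\bar\phi$ are covariantly chiral and antichiral. Put

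$$A=H+\bar H,\qquad \nabla=\mathbb D+A,\qquad \nabla^2=\{\mathcal D,\bar{\mathcal D}\}.$$

The constraints are compatible with $D^2=\bar D^2=0$ and only prescribe how $Q$ acts. Thus $u_i,\,Du_i\ (1\le i<s)$, $\phi$, $\bar\phi$ and $A$ are free N=1 superfields.

We now replace the last term of (1.1) by $\phi\nabla^{-2}\bar\phi$. If $f$ is antichiral, then $\bar{\mathcal D}$ annihilates $\nabla^{-2}\bar\phi f$. Hence the N=1 form of the new operator is

$$\Lambda=P+\phi\,\nabla^{-1}\bar\phi,\tag{2.8}$$

where $P$ is the reduced differential operator built from $u_1,\dots,u_{s-1}$.

To define the bracket, write the differential of a functional as

$$dF=\operatorname{Tr}(dP\,X)+\int\big(d\phi\,\chi-\bar\chi\,d\bar\phi+\kappa(\varepsilon,dA)\big).\tag{2.9}$$

Here $X=X_-$, the column $\chi$ and the row $\bar\chi$ are odd, and $\varepsilon\in\mathfrak g$ is even. Let $c_P$ be the function $c$ of (2.4) with $P$ in place of $\Lambda$, and put

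$$K=(PX)_++c_P,\qquad \bar K=(XP)_++c_P .$$

The flow of $F$ is defined by

$$\begin{aligned}
K\phi+P\bar\chi+\phi\varepsilon&=S\,\nabla+\delta\phi,\\
\chi P-\bar\phi\bar K-\varepsilon\bar\phi&=\nabla\bar S+\delta\bar\phi,\\
\delta P&=KP-P\bar K+S\bar\phi+\phi\bar S-[\tau,P],\\
\delta A&=[\nabla,\varepsilon]-\mu(\chi\phi+\bar\phi\bar\chi),
\end{aligned}\tag{2.10}$$

where $(\mathbb D\tau)=\phi\chi+\bar\chi\bar\phi$.

The first two lines are divisions with remainder. They determine the differential operators $S,\bar S$ and the functions $\delta\phi,\delta\bar\phi$. Only derivatives of $\tau$ enter $[\tau,P]$, so (2.10) is local.

**Theorem 1.** *Formulae (2.10) define a local Poisson bracket invariant under N=2 supersymmetry. The currents $H,\bar H$ generate the affine algebra of $\mathfrak g$. The coefficients of (2.8) commute with the currents, and among themselves they obey the N=2 KP bracket (2.4).*

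Consequently all Hamiltonians of the three families of section 2.1 belong to the coset. Each family is in involution and leaves the currents fixed. At $H=\bar H=0$ it generates the corresponding Lax equations for (1.1). The second family at $s=2$ gives the conjecture of [1].

### 2.3 Proof of the coset property

**Consistency.** Terms of $X$ of order at most $-\nu$ do not appear in (2.9). For such terms $(PX)_+=(XP)_+$ is a function. Since $[K,P]$ has no $\mathbb D^{\nu-1}$ term, this function is cancelled by $c_P$. So these terms do not appear in (2.10) either.

Next, $\delta P$ has order at most $\nu-1$. The $\mathbb D^{\nu-1}$ coefficients of $S\bar\phi$, $\phi\bar S$ and $-[\tau,P]$ are $-\bar\chi\bar\phi$, $-\phi\chi$ and $(\mathbb D\tau)$. They cancel, so $P$ remains reduced.

**The Lax operator and the currents.** The functional $\int\kappa(\varepsilon,A)$ generates

$$\delta A=[\nabla,\varepsilon],\qquad \delta\phi=\phi\varepsilon,\qquad \delta\bar\phi=-\varepsilon\bar\phi,\qquad \delta P=0 .$$

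This is the affine bracket for $A$, and it gives $\delta\Lambda=0$.

Now take $F=\operatorname{Tr}(\Lambda X)$ with any odd $X$. Introduce

$$U=\nabla^{-1}\bar\phi X,\qquad \bar U=X\phi\nabla^{-1},\qquad G=\nabla^{-1}\bar\phi X\phi\nabla^{-1},\qquad \eta=\operatorname{sres}G .$$

By varying (2.8) we find that the differential (2.9) has components

$$X_-,\qquad \chi=\operatorname{sres}U,\qquad \bar\chi=\operatorname{sres}\bar U,\qquad \varepsilon=\mu(\eta).$$

For any homogeneous operator $Z$,

$$(Z\nabla)_+=Z_+\nabla+\operatorname{sres}Z,\qquad (\nabla Z)_+=\nabla Z_+-(-1)^{|Z|}\operatorname{sres}Z .$$

Therefore

$$\begin{aligned}\bar\phi X_+&=\nabla U_+-\chi,& X_+\phi&=\bar U_+\nabla+\bar\chi,\\ U_+\phi&=G_+\nabla+\eta,& \bar\phi\bar U_+&=\nabla G_++\eta .\end{aligned}\tag{2.11}$$

Computing $\bar\phi X_+\phi$ from each column of (2.11) and comparing, we get

$$[\nabla,\eta]=\chi\phi+\bar\phi\bar\chi .\tag{2.12}$$

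Applying $\mu$ shows that $\delta A=0$. Applying the supertrace shows that we may take $\tau=\operatorname{str}\eta$, and that the function in (2.4) is $c=c_P-\tau$.

The first line of (2.11) also gives

$$(\Lambda X)_+=(PX_-)_++\Lambda X_++\phi\nabla^{-1}\chi,\qquad (X\Lambda)_+=(X_-P)_++X_+\Lambda-\bar\chi\nabla^{-1}\bar\phi .$$

So the right-hand side of (2.4) equals

$$K\Lambda-\Lambda\bar K+\phi\nabla^{-1}\chi\Lambda+\Lambda\bar\chi\nabla^{-1}\bar\phi-[\tau,\Lambda].$$

By (2.12), the terms containing $\nabla^{-1}$ twice sum to $\phi\eta\nabla^{-1}\bar\phi-\phi\nabla^{-1}\eta\bar\phi$. Since $\varepsilon=\eta-\tau$, the whole expression becomes

$$KP-P\bar K-[\tau,P]+(K\phi+P\bar\chi+\phi\varepsilon)\nabla^{-1}\bar\phi+\phi\nabla^{-1}(\chi P-\bar\phi\bar K-\varepsilon\bar\phi).$$

By (2.10) this is $\delta P+\delta\phi\,\nabla^{-1}\bar\phi+\phi\nabla^{-1}\delta\bar\phi=\delta\Lambda$.

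Thus on functionals of $(\Lambda,A)$ our bracket is the direct sum of (2.4) and the affine bracket.

**Antisymmetry and the Jacobi identity.** Both now hold for functionals of $(\Lambda,A)$. The following lemma extends them to all functionals.

**Lemma.** *Let a variation of $(P,\phi,\bar\phi,A)$ be given by differential or pseudodifferential operators applied to a test superfield $t$. Let their coefficients be local in the fields and in any other test superfields. If $\delta\Lambda=\delta A=0$, the variation vanishes. The same holds with $A$ set to zero throughout.*

First, $\delta P=(\delta\Lambda)_+=0$. Consider $w_{jk}=(\nabla^j\phi)(\nabla^k\bar\phi)$, where the derivatives are covariant. The $w_{0k}$ are, up to sign, the coefficients of $\Lambda_-$, and

$$(\mathbb Dw_{jk})=w_{j+1,k}+(-1)^jw_{j,k+1}.$$

Hence for all $j,k$

$$\delta w_{jk}=(\nabla^j\delta\phi)(\nabla^k\bar\phi)+(\nabla^j\phi)(\nabla^k\delta\bar\phi)=0 .$$

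Suppose that $\delta\bar\phi$ has leading term $\sigma\,\mathbb D^pt$ with $\sigma\ne0$. For fixed $j$ and large $k$, the coefficient of $\mathbb D^{p+k}t$ gives $(\nabla^j\phi)\sigma=0$. For large $j$ the free variables $\mathbb D^j\phi$ do not occur in $\sigma$, so $\sigma=0$, a contradiction. Interchanging $j$ and $k$ gives $\delta\phi=0$, which proves the lemma.

Now let $B(\omega_1,\dots,\omega_l)$, with $l\ge2$, be a local multilinear form in covectors (2.9). Suppose it vanishes on differentials of functionals of $(\Lambda,A)$. Keep $\omega_1,\dots,\omega_{l-1}$ of this kind, and integrate by parts to write $B$ as the pairing of $\omega_l$ with a variation. That variation has $\delta\Lambda=\delta A=0$ and is linear in the test superfields of $\omega_1$. By the lemma it vanishes, so $B=0$ for arbitrary $\omega_l$. Repeating this for each argument in turn gives $B=0$ identically.

We apply this first to the symmetric part of the bracket, which proves antisymmetry. For an antisymmetric bracket the Jacobi sum is a local trilinear form in the three differentials [14], so it vanishes too.

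**The second supersymmetry.** Let $\zeta$ be an odd constant and take

$$F=\int\zeta\,\big(\kappa(H,\bar H)-u_1\big).$$

Then $X=\zeta\partial^{1-s}$, $\chi=\bar\chi=0$ and $\varepsilon=\zeta(H-\bar H)$. It follows that $c_P=0$, $\bar K=-K=\zeta\mathbb D$, $S=-\zeta\phi$ and $\bar S=\zeta\bar\phi$. Formulae (2.10) become

$$\begin{aligned}
\delta P&=\zeta(P\mathbb D-\mathbb DP),&\delta A&=\zeta\big((\mathbb D\bar H)-(\mathbb DH)+2\bar H^2-2H^2\big),\\
\delta\phi&=\zeta\big(2\phi H-(\mathbb D\phi)\big),&\delta\bar\phi&=\zeta\big((\mathbb D\bar\phi)+2\bar H\bar\phi\big).
\end{aligned}$$

By (2.1), (2.7) and $Q=2D-\mathbb D=\mathbb D-2\bar D$, this flow is $\zeta Q$ on every generator. The second supersymmetry is thus Hamiltonian, and so it preserves the bracket. Theorem 1 is proved.

### 2.4 The KdV case in N=2 superspace

For $s=2$ the algebra has a short, manifestly N=2 form. The three flows below, together with antisymmetry, give all its brackets.

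The functional $\int dZ\,xu$ leaves the currents fixed. By (2.5) it generates (2.6) and

$$\delta\phi=\mathcal D\bar{\mathcal D}(x\phi)+(D\bar Dx)\phi,\qquad \delta\bar\phi=\bar{\mathcal D}\mathcal D(x\bar\phi)+(\bar DDx)\bar\phi .\tag{2.13}$$

The functional $\int dZ\,(t\bar\phi+\phi\bar t\,)$ has $\bar\chi=\bar{\mathcal D}t$, $\chi=\mathcal D\bar t$ and

$$\varepsilon=\pi_+\mu(\bar\phi t)+\pi_-\mu(\bar t\phi).\tag{2.14}$$

It generates

$$\delta\phi=\mathcal D(\nabla^2+u)\bar{\mathcal D}t+\phi\varepsilon,\qquad \delta\bar\phi=-\bar{\mathcal D}(\nabla^2-u)\mathcal D\bar t-\varepsilon\bar\phi .\tag{2.15}$$

Finally, for odd $y\in\mathfrak g_-$ and $\bar y\in\mathfrak g_+$, the functional $\int dZ\,\big(\kappa(y,H)+\kappa(\bar y,\bar H)\big)$ has $\varepsilon=\pi_-\mathcal Dy-\pi_+\bar{\mathcal D}\bar y$. It generates

$$\delta H=\mathcal D\varepsilon,\qquad \delta\bar H=\bar{\mathcal D}\varepsilon,\qquad \delta\phi=\phi\varepsilon,\qquad \delta\bar\phi=-\varepsilon\bar\phi,\qquad\delta u=0 .$$

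For one bosonic pair $\mathfrak g=0$, and we obtain the small N=4 superconformal algebra.

For one fermionic pair $\mathfrak g$ is abelian of dimension two, and each $\pi_\pm\mu(Z)$ acts on $\mathbb C^{0|1}$ as $Z$. Up to normalizations we recover the algebra (2.12) of [1]. In the conventions of that paper, its long last bracket can be collected into

$$2\big(\mathcal D\bar{\mathcal D}\mathcal D\bar{\mathcal D}-2\mathcal D(J+2H\bar H)\bar{\mathcal D}+\Psi\bar\Psi\big)\delta(1,2),\qquad \mathcal D=D+2H,\quad\bar{\mathcal D}=\bar D+2\bar H .$$

This corresponds to (2.15) with $u=2(J+2H\bar H)$.

## 3 Second Hamiltonian structure and the number of currents

On the surface $A=0$ the bracket of the constraints is the invertible operator $\mathbb D$. Dirac's prescription chooses $\varepsilon$ so that $\delta A=0$. The reduced bracket is therefore (2.10) with

$$A=0,\qquad \varepsilon=\mathbb D^{-1}\mu(\chi\phi+\bar\phi\bar\chi).\tag{3.1}$$

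Dirac reduction with an invertible constraint matrix preserves the Jacobi identity, in the sense of non-local supersymmetric Poisson vertex algebras ([15], Theorem 3.11). So (3.1) is a Poisson bracket.

Since $\Lambda$ commutes with $A$, it still obeys (2.4) after the reduction. No other pseudodifferential bracket on $(P,\phi,\bar\phi)$ has this property. To see this, apply the lemma to each of the two arguments of the difference of two such brackets. Thus (3.1) is the second Hamiltonian structure of (1.1).

For $s=2$ the reduction sets $H=\bar H=0$ in (2.13) and (2.15), and replaces (2.14) by

$$\varepsilon=D\bar D\partial^{-1}\mu(\bar\phi t)+\bar DD\partial^{-1}\mu(\bar t\phi).\tag{3.2}$$

The algebraic projectors $\pi_\pm$ have turned into the non-local chiral projectors. With $u=2J$, $\phi=\Phi$ and $\bar\phi=-\bar\Phi$, this is the operator (38) of [5] up to an overall sign. Its Jacobi identities therefore hold for all $(n|m)$.

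We next ask whether fewer currents could suffice. By a *localization* we mean any local Poisson superalgebra with the following properties.

- It is freely generated, in N=1 superspace, by the coefficients of $P$, by $\phi,\bar\phi$, and by an affine current $A'$.
- The current takes values in a Lie superalgebra $\mathfrak g'$ with a non-degenerate invariant form $\kappa'$.
- Its Dirac reduction at $A'=0$ is (3.1).

Nothing is assumed about how $A'$ acts on the other fields. An N=2 affine algebra with $r$ pairs of currents has $\dim\mathfrak g'=2r$.

**Theorem 2.** *Every localization has $\dim\mathfrak g'\ge\dim\mathfrak a$. Hence, for every $s\ge 2$, the least number of pairs of N=2 currents is*

$$r_{\min}=\begin{cases}\big\lceil (n+m)^2/2\big\rceil,&n\ne m+1,\\[2pt] \big((n+m)^2-1\big)/2,&n=m+1,\end{cases}$$

*and Theorem 1 attains it. If $n+m\ge2$, no localization has abelian $\mathfrak g'$.*

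The idea is to count the terms of the non-local tail, as is familiar for brackets of hydrodynamic type [16].

We first show that a homogeneous operator $\sum_if_i\,\mathbb D^{-1}g_i$, with local $f_i,g_i$, determines the tensor $\sum_if_i\otimes g_i$ over $\mathbb C$. Up to signs, its coefficients are the Taylor coefficients of $\sum_i(-1)^{|g_i|}f_i(1)g_i(2)$ at coinciding points. If the operator vanishes, this two-point function vanishes on all polynomial field configurations. Finite jets at two distinct points can be prescribed independently, so the tensor vanishes.

The same holds entry by entry for matrix operators. Consequently, if a representation has linearly independent right factors, its left factors lie in the span of the left factors of any other representation.

Now consider a localization. At $A'=0$ the functional $\int\kappa'(\varepsilon,A')$ moves the remaining fields by $C\varepsilon$, where $C=C_0+C_1\mathbb D$, with $C_0$ a matrix of functions and $C_1$ a differential operator. The Dirac correction is $\pm C\,\mathbb D^{-1}C^*$, with indices contracted by $\kappa'$. Its non-local part is $\pm C_0\mathbb D^{-1}C_0^*$. The left factors are the $\dim\mathfrak g'$ vector fields $v_a$ generated by constant parameters $\varepsilon$.

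Applied to our own algebra, the same formula writes the tail of (3.1) as $\sum_a\pm R(e_a)\,\mathbb D^{-1}R(e^a)$. Here $e_a,e^a$ are dual bases of $\mathfrak a$, and $R(e)$ is the rotation

$$\delta\phi=\phi e,\qquad\delta\bar\phi=-e\bar\phi .$$

Both sets of factors are linearly independent, because $\mathfrak a$ acts faithfully. Hence $R(\mathfrak a)$ lies in the span of the $v_a$, and $\dim\mathfrak g'\ge\dim\mathfrak a$.

If $\mathfrak g'$ is abelian, the charges with constant parameters commute and leave $A'$ fixed. Then the $v_a$ commute, so $\mathfrak a$ is abelian. This forces $n+m=1$ and proves Theorem 2.

## 4 Integrability of the new extensions of N=2 KdV

The three systems of [1] involve a superfield $J$ and one chiral-antichiral fermionic pair $H,\bar H$. In our conventions, with $\Theta=(D\bar H)-(\bar DH)$, their Hamiltonian densities are

$$\begin{aligned}
\mathcal H^{(1)}&=J^2+H\bar H'+4JH\bar H+\sqrt2\,H\bar H\Theta,\\
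\mathcal H^{(2)}&=-\tfrac12H\bar H'+JH\bar H+\tfrac1{\sqrt2}H\bar H\Theta,\\
\mathcal H^{(3)}&=J^2-3H\bar H'+2\sqrt2\,J\Theta+\sqrt2\,H\bar H\Theta .
\end{aligned}\tag{4.1}$$

The bracket assigns to $dF=\int dZ\,(x\,dJ+Y\,d\bar H+dH\,\bar Y)$ the flow

$$\delta J=(Jx)'-(DJ)(\bar Dx)-(\bar DJ)(Dx)+\tfrac12[D,\bar D]x',\tag{4.2}$$

$$\delta H=D\bar DY,\qquad\delta\bar H=\bar DD\bar Y .\tag{4.3}$$

We take (4.1)–(4.3) as the definition of the systems. (The term $-4JJ'$ printed in the first system of [1] should then have the opposite sign, as it does in the third.)

Our tool is a rule for joining three Lax operators through one pair of currents. Let $h,\bar h$ be a chiral-antichiral pair with the bracket (4.3). Write $h=D\beta$ and $\bar h=\bar D\alpha$, with $\alpha$ chiral and $\beta$ antichiral.

**Proposition.** *Let $\Lambda_1,\Lambda_3$ be reduced operators with the bracket (2.4), and $\Lambda_2$ a reduced operator with the opposite bracket. Any of them may instead be the constant $\mathbb D$ or $\mathbb D^{-1}$. Suppose their coefficients Poisson commute with those of the other two and with $h,\bar h$. Then*

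$$\Lambda=e^{-\alpha}\Lambda_1\,e^{\beta}\Lambda_2\,e^{\alpha}\Lambda_3\,e^{-\beta}\tag{4.4}$$

*is reduced, has local coefficients and obeys (2.4).*

This is a reduced form of the supersymmetric Kupershmidt–Wilson theorem [17]. We give the argument because the signs matter.

Consider operators $M=\mathbb D^\nu+\rho\,\mathbb D^{\nu-1}+\dots$ of odd order, with the Gelfand–Dickey flows

$$\delta M=(MX)_+M-M(XM)_+ .\tag{4.5}$$

Write $\rho=(\mathbb D\gamma)$ and $M=e^{-\gamma}\Lambda e^\gamma$, so that $\Lambda$ is reduced. The functional $\int\varepsilon\rho$ has $X=\mathbb D^{-\nu}\varepsilon$ and generates $\delta M=[\varepsilon,M]$. That is, $\delta\rho=-(\mathbb D\varepsilon)$ and $\delta\Lambda=0$.

By antisymmetry, a functional of $\Lambda$ generates $\delta\rho=0$. At $\gamma=0$ its gradient differs from the one used in (2.4) by a term $\mathbb D^{-\nu}c$, so its flow is (2.4). Conjugation extends this to all $\gamma$. Hence (4.5) is the direct sum of (2.4) and the bracket of a free current $\rho$.

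Inversion preserves (4.5), since a gradient $X$ with respect to $M^{-1}$ is a gradient $M^{-1}XM^{-1}$ with respect to $M$. So both $\mathbb D+\rho$ and its inverse obey (4.5).

For a product $M=M_1M_2M_3$ the partial gradients are

$$M_2M_3X,\qquad -M_3XM_1,\qquad XM_1M_2 .$$

If the factors carry (4.5) with signs $(+,-,+)$, the six terms of $\delta M$ telescope to (4.5).

Now take $M_i=e^{-\gamma_i}\Lambda_ie^{\gamma_i}$, with free currents $\rho_i=(\mathbb D\gamma_i)$ of these signs. The product has $\rho=\rho_1-\rho_2+\rho_3$. Its reduced operator is (4.4) with $\beta=\gamma_1-\gamma_2$ and $\alpha=\gamma_2-\gamma_3$.

For $h=\rho_1-\rho_2$ and $\bar h=\rho_2-\rho_3$, the functional $\int(\varepsilon h+\bar\varepsilon\bar h)$ generates $\delta h=-(\mathbb D\bar\varepsilon)$ and $\delta\bar h=-(\mathbb D\varepsilon)$. This is (4.3), because $\varepsilon=-D\bar Y$ and $\bar\varepsilon=-\bar DY$. The proposition follows.

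**Theorem 3.** *Each Hamiltonian (4.1) belongs to an infinite, linearly independent family of local N=2 supersymmetric Hamiltonians in involution. Their flows imply the Lax equations of section 2.1 for the operators below.*

We use two identifications of the fields.

- With $(u,h,\bar h)=(-2J,\sqrt2H,-\sqrt2\bar H)$, the flow (4.2), (4.3) of $F$ is the flow of $-2F$ for the bracket (2.6) and the bracket of $h,\bar h$. So $D(\partial+u)$ can serve as $\Lambda_1$.
- With $(u,h,\bar h)=(2J,\sqrt2H,\sqrt2\bar H)$ it is the flow of $2F$, except that $D$ and $\bar D$ are interchanged in (2.6). This interchange preserves $\mathbb D$ and reverses the sign of $\int dZ$. So $\bar D(\partial+u)$, acting on chiral superfields, can serve as $\Lambda_2$.

We abbreviate

$$q=h\bar h,\qquad a=(D\bar h)=\alpha',\qquad b=(\bar Dh)=\beta' .$$

The operators and Hamiltonians that follow are computed in the Appendix.

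**The third system.** Take the second identification and $(\Lambda_1,\Lambda_2,\Lambda_3)=(\mathbb D,\ \bar D(\partial+u),\ \mathbb D)$. With $w=u+a$, the operator (4.4) is $D\mathcal L^{(3)}$, where

$$\begin{gathered}\mathcal L^{(3)}=(\partial-b)^2+v_1(\partial-b)+v_0,\qquad v_1=u+q+2a,\\ v_0=(q+a)w+h(\bar Dw)-\bar h(Dw)+(D\bar Dw).\end{gathered}\tag{4.6}$$

The commuting Hamiltonians are the $I_k$, and $-2I_2=4\int dZ\,\mathcal H^{(3)}$.

A second order differential operator $\mathcal L$ carries the N=2 $W_3$ algebra, and the $I_k$ define its third hierarchy [12]. Thus (4.6) is a Miura map from the unidentified system of [1] to the third N=2 Boussinesq hierarchy, the one with parameter $5/2$ in [18].

**The extension of $a=4$ KdV.** Take the second identification and the factors $(\mathbb D^{-1},\ \bar D(\partial+u),\ \mathbb D^{-1})$. Then $s=1$ and

$$\mathcal L^{(1)}=(\partial+a)^{-1}\mathcal L^{(3)}(\partial-b)^{-1}.\tag{4.7}$$

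The commuting Hamiltonians are $\operatorname{Tr}L^k$, and $\operatorname{Tr}L^2=4\int dZ\,\mathcal H^{(1)}$.

**The extension of $a=-2$ KdV.** Take the first identification and the factors $(D(\partial+u),\ \mathbb D,\ \mathbb D^{-1})$. Then $s=2$ and

$$\mathcal L^{(2)}=\big[(\partial+u+a)(\partial+q+a-b)+(Du)\bar h\big](\partial-b)^{-1}.\tag{4.8}$$

The commuting Hamiltonians are $\operatorname{Tr}L^{k/2}$, and $\operatorname{Tr}L=4\int dZ\,\mathcal H^{(2)}$.

In each case involutivity and the Lax equations follow from the proposition and section 2.1. Hamiltonians with different $k$ have different scaling dimensions, so it remains to see that infinitely many are non-zero.

Put $h=\bar h=0$ and take $u$ constant, which annihilates all total derivatives. For (4.7), $\operatorname{Res}L^k=u^k$. For (4.8), $\operatorname{Res}L^{k/2}=\binom{k/2}{k}u^k$, which is non-zero for odd $k$. For (4.6), formula (2.3) gives $\delta I_k/\delta u=(-u)^{k-1}$. This proves Theorem 3.

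**A hierarchy on the whole superalgebra of [1].** Take the algebra of section 2.4 with one fermionic pair. Its currents are abelian and can be normalized to a pair $h,\bar h$ obeying (4.3). By Theorem 1 the operator (2.8) commutes with them. We may therefore use it as $\Lambda_1$ in (4.4), with $\Lambda_2=\mathbb D$ and $\Lambda_3=\mathbb D^{-1}$.

The resulting Hamiltonians $\operatorname{Tr}L^{k/2}$ are local and in involution on the whole algebra. The second one is

$$\operatorname{Tr}L=\int dZ\,\big(\phi\bar\phi+uq+q(a+b)+ab\big).\tag{4.9}$$

It moves all five superfields and couples the currents to $u$.

The Hamiltonians have no terms linear in $\phi,\bar\phi$. So $\phi=\bar\phi=0$ is a consistent reduction, and it gives the hierarchy of (4.8).

Let $L_1=\Lambda_1\mathbb D$. For $\alpha=0$ we have $L=L_1$, and for $\beta=0$ we have $L=e^{-\alpha}L_1e^\alpha$. Hence $\operatorname{Tr}L^{k/2}-\operatorname{Tr}L_1^{k/2}$ is at least quadratic in the currents. So $h=\bar h=0$ is also a consistent reduction, and it gives the fermionic $a=-2$ hierarchy. Two hierarchies treated separately in [1] are thus reductions of a single one, which solves the third problem.

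## 5 Discussion and outlook

The second Hamiltonian structure of every operator (1.1) with $s\ge2$ is the Dirac reduction of the local N=2 superalgebra (2.10). The same superalgebra serves all three families of flows. Its current algebra is as small as possible, and the $\widehat{U(1)}$ quotient of [1] is special to a single pair. The three systems proposed in [1] are integrable, and all come from the product (4.4).

Some questions remain open. We have not examined reality conditions. The bound of Theorem 2 concerns affine currents added to the fields of (1.1), and other kinds of auxiliary fields are not covered. Finally, (4.9) uses an abelian pair of currents. For $n+m\ge2$ it would be interesting to find N=2 hierarchies that couple all the non-abelian currents to the coset.

## Appendix

Here we derive (4.6)–(4.9) and their Hamiltonians. In (4.4) a constant outer factor acts on antichiral superfields, as $D$ or $D\partial^{-1}$. A middle factor $\mathbb D$ acts on chiral superfields, as $\bar D$.

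For an operator $\mathcal S$ in $\partial$ with bosonic coefficients, put $\mathcal S^\sharp=\mathcal S\partial+(D\bar D\mathcal S)$. For antichiral $g$,

$$\bar D\mathcal SDg=\mathcal S^\sharp g-D\big((\bar D\mathcal S)g\big).\tag{A.1}$$

For the first and third systems take $\mathcal S=e^\beta(\partial+u)e^\alpha=e^{\alpha+\beta}(\partial+w)$. Then $\mathcal S^\sharp=e^{\alpha+\beta}(\partial^2+v_1\partial+v_0)$. The left factor $D$ annihilates the last term of (A.1), so

$$\mathcal L=e^{-\alpha}\partial^{\,i}\mathcal S^\sharp\partial^{\,i}e^{-\beta}.$$

The values $i=0$ and $i=-1$ give (4.6) and (4.7).

For the factors $(D\mathcal M,\mathbb D,\mathbb D^{-1})$ take $\mathcal S=e^{\alpha+\beta}$, so that $\mathcal S^\sharp=e^{\alpha+\beta}(\partial+q+a)$. Now (A.1) gives

$$\mathcal L=e^{-\alpha}\big[\mathcal M\mathcal S^\sharp+(D\mathcal M)(\bar D\mathcal S)\big]\partial^{-1}e^{-\beta}.\tag{A.2}$$

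For $\mathcal M=\partial+u$ this is (4.8).

Write $\simeq$ for equality under $\int dZ$. We have $q^2=0$, $a^2\simeq b^2\simeq0$ and $ab\simeq h\bar h'$. For $\mathcal L=\partial^d+V\partial^{d-1}+W\partial^{d-2}+\dots$ put

$$\Sigma(\mathcal L)=\int dZ\,(V^2-2W).$$

This functional is additive under products of monic operators, and (2.3) gives $\Sigma=-2I_2$.

**Operator (4.6).** Here $V=v_1-2b$ and $W=v_0-v_1b+b^2-b'$. Integration by parts gives $v_0\simeq(q+b)(u+a)$. Therefore

$$\Sigma(\mathcal L^{(3)})=\int dZ\,(v_1^2-2v_1b-2v_0)=\int dZ\,\big(u^2+4u(a-b)+2q(a-b)-6ab\big).$$

In the second identification $u=2J$, $q=2H\bar H$, $a-b=\sqrt2\,\Theta$ and $ab\simeq2H\bar H'$. The integrand becomes $4\mathcal H^{(3)}$.

**Operator (4.7).** Here $V=u+q+a-b$, and additivity gives $\Sigma(\mathcal L^{(1)})=\Sigma(\mathcal L^{(3)})$. For $s=1$ one has $\operatorname{Res}L^2\simeq V^2+2W$, so

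$$\operatorname{Tr}L^2=2\int dZ\,V^2-\Sigma=\int dZ\,\big(u^2+4uq+2q(a-b)+2ab\big)=4\int dZ\,\mathcal H^{(1)} .$$

**Operator (4.8).** Division by $\partial-b$ gives

$$\operatorname{res}\mathcal L^{(2)}=(q+a)'+(u+a+b)(q+a)+(Du)\bar h\simeq uq+q(a+b)+ab .$$

In the first identification $u=-2J$, $q=-2H\bar H$, $a+b=-\sqrt2\,\Theta$ and $ab\simeq-2H\bar H'$. The integrand becomes $4\mathcal H^{(2)}$.

Adding $\phi\nabla^{-2}\bar\phi$ to $\mathcal M$ in (A.2) adds $\phi\bar\phi$ to the residue, which gives (4.9).
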